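\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
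\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Counterexamples to Fujita's question]{Singular fibres and monodromy groups of the counterexamples to Fujita's question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a surface fibred over a curve, the direct image $V$ of the relative dualizing sheaf is the sum of an ample bundle and a unitary flat bundle $Q$. Catanese and Dettweiler found Albanese fibrations with three singular fibres for which $Q$ has infinite monodromy, so that $V$ is not semiample.

We construct such fibrations with a single critical point, in every base genus $b\geq 2$. We then determine all the compact linear groups which are the closure of the monodromy of a direct summand of $Q$, for some fibred surface. Each infinite irreducible group among them is realized by $Q$ itself. A compact connected simple Lie group is realized by $Q$ if and only if it is of classical type and has nontrivial centre.
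\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $f:S\to B$ be a fibration of a smooth complex projective surface onto a curve, and let $V:=f_*\omega_{S|B}$. By Fujita's second theorem (\cite{fuj}, \cite{cd1}) we have $V=A\oplus Q$, with $A$ ample and $Q$ unitary flat. Fujita asked whether $V$ is always semiample. Catanese and Dettweiler \cite{cd1} proved that $V$ is semiample exactly when $Q$ has finite monodromy, and they gave the first counterexamples.

The main theorem of their paper \cite{cd2} provides, for each $n\geq5$ prime to $6$, a surface with ample canonical bundle whose Albanese map is a semistable counterexample with three singular fibres. These surfaces satisfy $K_S^2>\frac52e(S)$. We improve that theorem in two directions. The first is to lower the number of singular fibres from three to one, keeping the other properties just listed.

\begin{theo}\label{onenode}
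For every integer $b\geq2$ there is a surface $S$ with ample canonical bundle and with the following properties.
\begin{enumerate}
\item The Albanese map of $S$ is a fibration $f:S\to B$ onto a curve of genus $b$, with fibres of genus $6b-5$.
\item The map $f$ has exactly one critical point. The only singular fibre consists of two smooth curves, of genera $3b-3$ and $3b-2$, crossing transversally at this point.
\item $K_S^2=60b^2-108b+47$ and $e(S)=24(b-1)^2+1$. In particular $K_S^2>\frac52e(S)$.
\item The flat summand $Q$ has rank $4b-3$ and infinite monodromy. Hence $V$ is not semiample.
\end{enumerate}
\end{theo}

The simplest of these surfaces has $b=2$, fibres of genus $7$, $K_S^2=71$ and $\chi(\hol_S)=8$.

The second direction is to replace the assertion that the monodromy is infinite by the list of all the possibilities. By the \emph{monodromy group} of a unitary flat bundle of rank $r$ we shall mean the closure in $U(r)$ of the image of the fundamental group, taken up to conjugacy. In the examples of \cite{cd2} the irreducible summands of $Q$ have rank two, so that only simple factors of type $A_1$ appear.

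\begin{definition}\label{adm}
Let $\bG\subset GL(E)$ be a complex reductive group, with identity component $\bG^0$ and Lie algebra $\fg$. We call $\xi\in\fg$ a \emph{Hodge element} if
\begin{itemize}
\item[(H1)] on each irreducible $\bG$-submodule of $E$, $\xi$ acts as the sum of a scalar and an idempotent;
\item[(H2)] every $\bG$-conjugate of $\xi$ is a $\bG^0$-conjugate of $\xi$.
\end{itemize}
A closed subgroup $G\subset U(r)$, with Zariski closure $\bG\subset GL_r(\CC)$, is called \emph{admissible} if $\fg$ is semisimple (possibly zero) and is spanned by Hodge elements.
\end{definition}

\begin{theo}\label{groups}
For a closed subgroup $G\subset U(r)$ the following conditions are equivalent.
\begin{itemize}
\item[(a)] There is a fibred surface $f:S\to B$ such that $G$ is the monodromy group of a direct summand of $Q$.
\item[(b)] $G$ is admissible.
\end{itemize}
When they hold, one can take $f$ semistable and $K_S$ ample. Assume moreover that $G$ is infinite and irreducible, or more generally that
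\begin{itemize}
\item[$(*)$] $\fg\neq0$, and $\fg$ acts faithfully on each irreducible $G$-submodule of $\CC^r$.
\end{itemize}
Then one can also require that the summand is the whole of $Q$, and that $f$ is the Albanese map of $S$.
\end{theo}

For connected groups the answer is very explicit.

\begin{cor}\label{list}
\begin{enumerate}
\item A closed connected irreducible subgroup $G\subset U(r)$, $r\geq2$, is the monodromy group of $Q$ for some fibred surface if and only if $G$ is semisimple and $\CC^r$ is a tensor product, over the simple factors, of representations from the following list:
\begin{itemize}
\item the exterior powers $\bigwedge^p\CC^l$ of $SU(l)$, for $0<p<l$;
\item the standard representations of $Sp(l)$ and $SO(2l)$;
\item the spin representation of $Spin(2l+1)$ and the half-spin representations of $Spin(2l)$.
\end{itemize}
\item A compact connected simple Lie group is isomorphic to the monodromy group of $Q$ for some fibred surface if and only if it is of classical type and has nontrivial centre.
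\end{enumerate}
\end{cor}

Let us say what comes from earlier work. The fibres in Theorem \ref{onenode} are the curves $y^n=P(x)$ with $P$ cubic, that is, the `standard case' of \cite{cd2}, and the argument for the infiniteness of the monodromy is adapted from the first proof given there. Cyclic coverings of this kind, studied by Deligne and Mostow \cite{dm}, were also used by Lu \cite{lu} to obtain flat summands of large rank. What is new is the global family. We take $n$ to be an odd multiple of $3$, a case excluded in \cite{cd2}, we let the roots of $P$ be permuted, and we obtain the base curve from a triangulation with one vertex. Fibrations with one singular fibre over an elliptic curve, where $V$ is always semiample, were constructed in \cite{cmp} and \cite{ccz}.

Theorem \ref{groups} rests on the theory of symplectic embeddings of Satake \cite{satake} and Deligne \cite{del79}, who are also the source of the list in Corollary \ref{list}. Arapura \cite{arapura} used this theory to restrict the monodromy of the whole first cohomology of a family, and Abdulali \cite{abdulali} showed that some multiple of each representation satisfying Satake's conditions comes from a family of Abelian varieties. Here we have to prescribe a compact factor, which may be disconnected, together with the multiplicities, and to exclude all other unitary summands. For this we combine Borel's construction of cocompact lattices \cite{borel63} with the use of an auxiliary CM field, as in \cite{del79}. In the opposite direction, criteria for the monodromy of $Q$ to be finite were given by Pirola and Torelli \cite{pt}.

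We have not been able to decide whether the last critical point in Theorem \ref{onenode} can be removed. We return to this in the final section.

\section{The flat summand and holomorphic forms with unitary coefficients}

A \emph{fibration} $\pi:X\to B$ is a surjective morphism with connected fibres from a projective manifold onto a smooth curve. We denote by $B^*$ the set of its regular values, and by $\HH$ the local system $R^1\pi_*\CC$ on $B^*$. A local subsystem of $\HH$ is \emph{of type $(1,0)$} if all its stalks consist of classes of holomorphic forms.

For an irreducible unitary local system $\LL$ on $B$, with associated holomorphic bundle $L$, we set
\[
m_\pi(\LL):=h^1(X,\pi^*L)-h^1(B,L)=h^0(B,R^1\pi_*\hol_X\otimes L).
\]
The second equality follows from the Leray spectral sequence. In particular $m_\pi(\CC)=q(X)-g(B)$. If this number vanishes and $g(B)\geq1$, then $\pi$ is the Albanese map of $X$ onto its image.

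\begin{lemma}\label{mult}
\begin{enumerate}
\item If $X$ is a surface, $m_\pi(\LL)$ is the multiplicity of $L$ in $Q$.
\item The number $m_\pi(\LL)$ is at most the dimension of the space of homomorphisms $\LL|_{B^*}\to\HH$ whose image is of type $(1,0)$.
\item If $\dim X\geq3$ and $X'\subset X$ is a smooth ample divisor, then $\pi':=\pi|_{X'}$ is a fibration and $m_{\pi'}(\LL)=m_\pi(\LL)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By relative duality $R^1\pi_*\hol_X=V^\vee$, so $m_\pi(\LL)=\dim\Hom(V,L)$. By \cite{ns}, $L$ is stable of degree zero, and holomorphic homomorphisms between unitary flat bundles are flat. The first fact gives $\Hom(A,L)=0$, and the second then gives the assertion.

(2) By Hodge symmetry with unitary coefficients, $m_\pi(\LL)$ is the dimension of
\[
H^0(X,\Omega^1_X\otimes\pi^*L^\vee)\,/\,\pi^*H^0(B,\Omega^1_B\otimes L^\vee).
\]
A form $\theta\in H^0(X,\Omega^1_X\otimes\pi^*L^\vee)$ is closed. Hence its classes on the smooth fibres define a homomorphism $\LL|_{B^*}\to\HH$, with image of type $(1,0)$. If this homomorphism is zero, then $\theta$ restricts to zero on the smooth fibres, so it is the pull-back of a rational form on $B$. That form is holomorphic, since a pole would produce a pole of $\theta$.

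(3) The general fibre of $\pi'$ is an ample divisor in a connected manifold of dimension at least $2$, so it is connected. Since $\pi^*L$ is unitary flat, the Kodaira--Nakano vanishing theorem gives $H^i(X,\pi^*L(-X'))=0$ for $i=1,2$. Thus $H^1(X,\pi^*L)\cong H^1(X',\pi'^*L)$.
\end{proof}

\section{Cyclic coverings of a ruled surface giving fibrations with one critical point}

In this section we fix $b\geq2$ and set
\[
k:=2b-1,\qquad n:=3k .
\]
We begin with the base curve.

\begin{lemma}\label{base}
There are a curve $B$ of genus $b$, a point $p\in B$, a line bundle $M$ of degree $k$, and sections $\alpha\in H^0(M^2)$, $\beta\in H^0(M^3)$, such that $\alpha(p)\neq0$ and the divisor of $\alpha^3-\beta^2$ is $2n\,p$.
\end{lemma}

\begin{proof}
Represent the closed oriented surface of genus $b$ as a $4b$-gon with the usual identifications, and cut the polygon into triangles along diagonals. We obtain one vertex $p$, $3k$ edges and $2k$ triangles. The barycentric subdivision defines a branched covering $\phi$ of $\PP^1$, of degree $6k=2n$, which sends the centres of the triangles to $0$, the midpoints of the edges to $1$, and $p$ to $\infty$. Let $B$ be the surface with the complex structure making $\phi$ holomorphic. Then
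\[
\phi^*(0)=3D_0,\qquad\phi^*(1)=2D_1,\qquad\phi^*(\infty)=2n\,p,
\]
with $\deg D_0=2k$ and $\deg D_1=3k$.

Set $M:=\hol_B(D_1-D_0)$. From $3D_0\sim2D_1$ we get $M^2\cong\hol_B(D_0)$ and $M^3\cong\hol_B(D_1)$. Choose $\alpha,\beta$ with divisors $D_0,D_1$, scaled so that $\alpha^3/\beta^2=\phi/(\phi-1)$. Then $\alpha^3-\beta^2=\beta^2/(\phi-1)$ has divisor $2n\,p$.
\end{proof}

Let $Z\to B$ be the ruled surface obtained by adding a section at infinity $\Sigma_\infty$ to the total space of $M$, and let $\Sigma_0$ be the zero section. We have
\[
\Sigma_0^2=k,\qquad\Sigma_\infty^2=-k,\qquad\Sigma_0\Sigma_\infty=0,\qquad K_{Z|B}\equiv-\Sigma_0-\Sigma_\infty .
\]
Since $M^3$ has degree $n$, there is a line bundle $N$ of degree $1$ with $N^n\cong M^3$. Let $x,y$ be the fibre variables of $M,N$, and consider the equation
\[
y^n=P(x):=x^3-3\alpha x+2\beta .
\]
Let $S'$ be the normalization of $Z$ in the function field of this surface. The covering $S'\to Z$ is cyclic, with group $\mu_n$ acting on $y$.

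\begin{prop}\label{fibres}
The surface $S'$ has exactly one singular point. It has a resolution $S$ such that $f:S\to B$ is smooth over $B\setminus\{p\}$, with fibres of genus $n-2$, while $f^*(p)=F_1+F_2$. Here $F_1,F_2$ are smooth curves of genera $\frac{n-3}2,\frac{n-1}2$, crossing transversally at one point.
\end{prop}

\begin{proof}
Let $t$ be a local coordinate on $B$. Near a point of $\Sigma_\infty$ the equation reads $y^{3k}=x^3\cdot(\text{unit})$. So $S'$ has three disjoint local sheets there. On each of them $w:=1/y$ and $t$ are coordinates, and $1/x=w^k\cdot(\text{unit})$. In particular $S'$ is smooth over $B$ along the preimage of $\Sigma_\infty$.

The discriminant of $P$ is $108(\alpha^3-\beta^2)$. Hence $P$ has simple roots over $B\setminus\{p\}$. Over $p$ it has one simple and one double root, because $\alpha(p)\ne0$. Therefore $S'$ is smooth over $B$ except at the point given by this double root. For a smooth fibre, Hurwitz' formula gives $2g-2=-2n+3(n-1)+(n-3)$, so $g=n-2$.

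Near the double root, $P$ is a unit times $(x-c(t))^2-d(t)$, where $d$ vanishes to order $2n$ at $p$. Put $u:=x-c(t)$. After changing $t$ and multiplying $y$ by a unit, the equation of $S'$ becomes
\[
y^n=u^2-t^{2n}.
\]
Let $\CC^*$ act on $(t,y,u)$ with weights $(1,2,n)$. Since $n$ is odd, the action on this surface is free outside the origin. The corresponding weighted blow up $S\to S'$ is therefore smooth. Its exceptional curve $F_2$ is covered by the two charts
\begin{align*}
(t,y,u)&=(t,\ t^2y_1,\ t^nu_1),&&\text{where }u_1^2=y_1^n+1,\\
(t,y,u)&=\bigl(sv,\ s^2,\ s^n\sqrt{1+v^{2n}}\bigr),&&\text{where }|v|<1 .
\end{align*}
Thus $F_2$ is the hyperelliptic curve $u_1^2=y_1^n+1$, of genus $\frac{n-1}2$, and $v$ is a coordinate at its unique point at infinity. In the first chart $f$ is smooth, and in the second it is given by $t=sv$.

The other component $F_1$ of the fibre is the normalization of a curve $y^n=(x-a)^2(x+2a)$ with $a\ne0$. Hurwitz' formula gives $2g(F_1)-2=-2n+2(n-1)+(n-3)=n-5$.
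\end{proof}

\begin{prop}\label{invariants}
The canonical bundle of $S$ is ample, and
\[
K_S^2=60b^2-108b+47,\qquad e(S)=24(b-1)^2+1 .
\]
\end{prop}

\begin{proof}
We have $g-1=6(b-1)$ and there is one node, so $e(S)=4(g-1)(b-1)+1$ has the stated value.

The covering $S'\to Z$ is branched with index $n$ along $\{P=0\}\equiv3\Sigma_0$, and with index $k$ along $\Sigma_\infty$. Hence $K_{S'|B}$ is numerically the pull-back of
\[
K_{Z|B}+3\Bigl(1-\frac1n\Bigr)\Sigma_0+\Bigl(1-\frac1k\Bigr)\Sigma_\infty\equiv\Bigl(2-\frac1k\Bigr)\Sigma_0-\frac1k\Sigma_\infty ,
\]
and $K_{S'|B}^2=4n(k-1)$. In the first chart above we have, for every $j$,
\begin{equation}\label{order}
\frac{du\wedge dt}{y^j}=t^{\,n-2j}\,\frac{du_1\wedge dt}{y_1^j}.
\end{equation}
For $j=n-1$ the left hand side generates $\omega_{S'}$, so $F_2$ has discrepancy $2-n$. Since $F_2^2=-F_1F_2=-1$, we get
\[
K_{S|B}^2=4n(k-1)-(n-2)^2=3k^2-4 .
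\]
Adding $8(g-1)(b-1)$ gives $K_S^2$.

Finally, $B$ and all the components of the fibres have genus at least $2$, so $S$ contains no rational curve. As $K_S^2>0$, the surface is minimal of general type and $K_S$ is ample.
\end{proof}

The node disconnects its fibre. So the Jacobians of the fibres form an Abelian scheme over $B$, the local system $\HH$ extends to $B$, and $V$ is a subbundle of $\HH\otimes\hol_B$. The action of $\mu_n$ gives decompositions
\[
\HH=\bigoplus_{j=1}^{n-1}\HH_j,\qquad V=\bigoplus_{j=1}^{n-1}V_j,
\]
where the index $j$ refers to the character of $y^{-j}$.

On a smooth fibre, the eigenforms of index $j$ which are regular for $x\neq\infty$ are the linear combinations of the $x^idx/y^j$, $i\geq0$. At the points at infinity $x^idx/y^j$ has order $j-k(i+1)-1$. Therefore
\[
\rk V_j=\begin{cases}0&\text{for }0<j\leq k,\\1&\text{for }k<j\leq2k,\\2&\text{for }2k<j<n.\end{cases}
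\]
We have $\rk\HH_j=\rk V_j+\rk V_{n-j}$. So $\HH_k$ and $\HH_{2k}=\overline{\HH}_k$ have rank $1$, and all the other $\HH_j$ have rank $2$.

\begin{prop}\label{infinite}
For $j\neq k,2k$ the local system $\HH_j$ is irreducible and has infinite monodromy. For a suitable choice of $N$, the local systems $\HH_k$ and $\HH_{2k}$ are nontrivial.
\end{prop}

\begin{proof}
Assume first that $k<j<n/2$. The form $dx/y^j$ is a rational section of $\omega_{S|B}\otimes f^*(M\otimes N^{-j})$. It is regular over $B\setminus\{p\}$, since $j>k$. It is regular at the general point of $F_1$, where $x,t$ are coordinates and $y\neq0$. It is regular at the general point of $F_2$ by \eqref{order}. We obtain a nonzero homomorphism $N^j\otimes M^{-1}\to V_j$, whence
\[
\deg V_j\geq j-k>0 .
\]
Thus the degree zero bundle $\HH_j\otimes\hol_B$ is not semistable. Flat bundles with finite monodromy are semistable, and so are extensions of two flat line bundles. This proves the first assertion for these values of $j$.

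For arbitrary $j\neq k,2k$, the order $d$ of $j$ in $\ZZ/n$ is odd and at least $5$. The integer $j':=\frac nd\cdot\frac{d-1}2$ also has order $d$, and $k<j'<n/2$. So $\HH_j$ and $\HH_{j'}$ are conjugate under an automorphism of $\CC$. Such a conjugation preserves both irreducibility and infiniteness.

Let now $N_0$ be a line bundle of order exactly $n$ on $B$, given by transition functions with values in $\mu_n$. Replacing $N$ by $N\otimes N_0$ amounts to regluing the family by these roots of unity. This tensors $\HH_k$ with a local system of order $3$. So $\HH_k$ is nontrivial for at least one of the two choices, and then so is its conjugate $\HH_{2k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onenode}]
Choose $N$ as in Proposition \ref{infinite}. Then $\HH$ has no nonzero global section, so $q(S)=b$ by Lemma \ref{mult}(2), and $f$ is the Albanese map. Since $n=6b-3$, assertions (1)--(3) follow from Propositions \ref{fibres} and \ref{invariants}; note that $2K_S^2-5e(S)=24b-31>0$.

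For $j\geq2k$ we have $V_j=\HH_j\otimes\hol_B$, which is a unitary flat direct summand of $V$. For $j<2k$, the local system $\HH_j$ is irreducible and is not of type $(1,0)$. By Lemma \ref{mult}, $Q=\bigoplus_{j\geq2k}V_j$. This bundle has rank $2k-1=4b-3$, and its summand $V_{n-1}$ has infinite monodromy. By \cite{cd1}, $V$ is not semiample.
\end{proof}

\section{Restrictions on the monodromy group of the flat summand}

Let $f:S\to B$ be any fibred surface, and let $H_\ZZ$ be the first cohomology group of a smooth fibre. Let $\Gamma\subset Sp(H_\ZZ)$ be the image of $\pi_1(B^*)$. Let $\bM\subset GL(H_\CC)$ be its Zariski closure, which is defined over $\QQ$, and let $\fm$ be the Lie algebra of $\bM$. We shall use three known facts.
\begin{itemize}
\item[(I)] The Lie algebra $\fm$ is semisimple (\cite[4.2.6, 4.2.9]{del71}).
\item[(II)] The Hodge components of a global flat section of a tensor product of copies of $\HH$ and $\HH^\vee$ are flat (theorem of the fixed part, \cite[7.22]{schmid}).
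\item[(III)] A reductive subgroup of $GL(H_\CC)$ is the group of all the elements fixing its invariant tensors (\cite[Proposition 3.1]{del82}).
\end{itemize}

\begin{prop}\label{span}
The Lie algebra $\fm$ is spanned by Hodge elements for $\bM\subset GL(H_\CC)$.
\end{prop}

\begin{proof}
For $z$ in the universal cover of $B^*$, let $P_z\in\End(H_\CC)$ be the projection onto $H^{1,0}_z$ along $H^{0,1}_z$. It depends continuously on $z$, and $P_{\gamma z}=\gamma P_z\gamma^{-1}$.

\emph{Step 1: $P_z=\xi_z+C$, where $\xi_z\in\fm$, and $C$ is independent of $z$ and commutes with $\bM$.}

Let endomorphisms act on tensors as derivations. Then $P_z$ acts as multiplication by $p$ on the tensors of type $(p,q)$. By (II), $P_z-P_{z'}$ kills every $\Gamma$-invariant tensor. By (I) and (III) it belongs to $\fm$. Choose an $\bM$-invariant complement to $\fm$ in $\End(H_\CC)$, and decompose $P_z=\xi_z+C$ accordingly. Then $C$ is independent of $z$. The equivariance of $P_z$ gives $\gamma C\gamma^{-1}=C$ and $\xi_{\gamma z}=\gamma\xi_z\gamma^{-1}$.

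\emph{Step 2: $\xi_z$ is a Hodge element.}

Let $W\otimes\CC^l$ be an isotypic component of $H_\CC$, with $W$ irreducible. On it $C=1\otimes C'$. If $v$ is an eigenvector of $C'$ with eigenvalue $c$, then $P_z$ preserves $W\otimes v$ and acts there as $\xi_z+c$. So $\xi_z+c$ is an idempotent on $W$, which is (H1).

The number $c$ does not depend on $z$. Hence the $\xi_z$ are semisimple elements of $\fm$ with eigenvalues in a fixed finite set. A Cartan subalgebra contains only finitely many such elements. So the $\xi_z$ lie in finitely many $\bM^0$-conjugacy classes, each of which is closed. By continuity they all lie in one class. This class is stable under $\Gamma$, hence under $\bM=\Gamma\bM^0$, which is (H2).

\emph{Step 3: conclusion.}

The set of Hodge elements is stable under conjugation by $\bM$. It is also stable under $\Aut(\CC)$, acting on matrices in a rational basis. Its span is therefore an ideal of $\fm$ which is $\Gamma$-stable and defined over $\QQ$. The same holds for the complementary ideal $\fn$.

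Now $\fn$ commutes with $\xi_z$ and with $C$, hence with $P_z$. So $\fn_\RR$ preserves both the symplectic form and the complex structure of $H_\RR$ at $z$. It is thus contained in the Lie algebra of a compact unitary group, and the trace form is negative definite on it. The group $\Gamma$ preserves this form and the lattice $\fn\cap\End(H_\ZZ)$, so it acts on $\fn$ through a finite group. Hence $[\fm,\fn]=0$, and $\fn=0$ by (I).
\end{proof}

\begin{cor}\label{necessary}
The monodromy group $G\subset U(r)$ of a direct summand of $Q$ is admissible.
\end{cor}

\begin{proof}
By Lemma \ref{mult}(1),(2), the representation $\CC^r$ of $\pi_1(B^*)$ is a direct sum of irreducible constituents of $H_\CC$. Since $\pi_1(B^*)\to\pi_1(B)$ is onto, we obtain a surjection $\bM\to\bG$. The induced surjection $\fm\to\fg$ sends Hodge elements to Hodge elements. We conclude by (I) and Proposition \ref{span}.
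\end{proof}

\section{Families of Abelian varieties giving all the admissible groups}

In this section $G\subset U(r)$ is an admissible group, and $E:=\CC^r$.

Fix a maximal torus of $G^0$ and a system of simple roots. Choose simple root vectors $e_i\in\fg$ such that $e_i$, $f_i:=e_i^*$ and $h_i:=[e_i,f_i]$ are Chevalley generators. Let $\Phi\subset G$ be the subgroup of the elements which permute the $e_i$ under conjugation. They permute the $f_i$ and the $h_i$ in the same way. The group $G^0$ acts transitively on such sets of generators, and $\Phi\cap G^0$ is the centre of $G^0$. Hence $\Phi$ is finite and
\[
G=\Phi\,G^0,\qquad\bG=\Phi\,\bG^0 .
\]
As a $\fg$-module, $E=\bigoplus_\lambda W_\lambda\otimes E^+_\lambda$. Here $W_\lambda$ is irreducible with highest weight $\lambda$, and $E^+_\lambda\subset E$ is the space of highest weight vectors of weight $\lambda$.

A Hodge element has trace zero on each irreducible submodule. By (H1), it is thus semisimple with rational eigenvalues. So it is $\bG^0$-conjugate to a unique dominant element $\xi\in\sum\QQ h_i$. For such a dominant Hodge element we define $P_\xi\in\End(E)$ by
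\[
P_\xi:=\lambda(\xi)-\xi\qquad\text{on }W_\lambda\otimes E_\lambda^+ .
\]

\begin{lemma}\label{projectors}
The $P_\xi$ are idempotents, which commute with one another and with $\Phi$. Moreover $P_\xi+\xi$ commutes with $\bG$. For $a\in\CC^*$, the operator $a^{P_\xi}:=1-P_\xi+aP_\xi$ normalizes $\bG$ and each simple ideal of $\fg$.
\end{lemma}

\begin{proof}
The largest eigenvalue of $\xi$ on $W_\lambda$ is $\lambda(\xi)$. By (H1) the only other possible eigenvalue is $\lambda(\xi)-1$. So $P_\xi$ is an idempotent. All the $P_\xi$ act by scalars on the weight spaces of each $W_\lambda\otimes E_\lambda^+$, so they commute.

The group $\Phi$ preserves the dominant chamber, so it fixes $\xi$ by (H2). Hence $\lambda(\xi)$ is constant on the $\Phi$-orbits of weights, and $P_\xi+\xi$ commutes with $\Phi$ as well as with $\fg$. Finally, if $a=e^c$, then $a^{P_\xi}=\exp(-c\xi)\exp(c(P_\xi+\xi))$ is the product of an element of $\bG^0$ and an operator commuting with $\bG$.
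\end{proof}

\begin{lemma}\label{model}
Let $\KK\subset\CC$ be a cyclotomic field containing the $|\Phi|$-th roots of unity. Then $E$ has a $\KK$-form $E_\KK$, stable under $\Phi$ and under the $e_i,f_i$, which carries a Hermitian form $h$ with the following properties: $h$ is $\Phi$-invariant, it is positive definite under every embedding $\KK\to\CC$, and $e_i$ is adjoint to $f_i$.

For this form, the $P_\xi$ are self-adjoint endomorphisms of $E_\KK$. The group $\bG$ is defined over $\KK$ and stable under taking adjoints, and $\bG\cap U(h)=G$.
\end{lemma}

\begin{proof}
The group $\Phi$ permutes the summands of $E^+:=\bigoplus E^+_\lambda$. Apply Brauer's theorem on splitting fields to the stabilizer of one weight in each orbit. We get $\KK$-forms $E^+_{\lambda,\KK}$ which are permuted by $\Phi$. By averaging, their sum carries a totally positive $\Phi$-invariant Hermitian form for which the summands are orthogonal.

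Let $W_{\lambda,\QQ}$ be the rational form of $W_\lambda$ generated from a highest weight vector by the $f_i$. It carries the contravariant form, which is rational and positive definite, makes $e_i$ adjoint to $f_i$, and gives norm $1$ to that vector. Set $E_\KK:=\bigoplus W_{\lambda,\QQ}\otimes E^+_{\lambda,\KK}$, and let $h$ be the orthogonal sum of the product forms. The space $E_\KK$ is generated from the $E^+_{\lambda,\KK}$ by the $f_i$, so it is $\Phi$-stable. The form $h$ is the only extension of the form on $E^+$ making each $e_i$ adjoint to $f_i$, so it is $\Phi$-invariant.

The weight spaces of the $W_\lambda\otimes E_\lambda^+$ are orthogonal and defined over $\KK$, which gives the assertion on $P_\xi$. Since $\bG=\Phi\bG^0$, this group is defined over $\KK$ and stable under adjoints. The Lie algebra of $G$ is generated by the $e_i-f_i$ and the $\sqrt{-1}(e_i+f_i)$, so $G\subset\bG\cap U(h)$. Equality holds because a compact linear group is a maximal compact subgroup of its Zariski closure.
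\end{proof}

\begin{prop}\label{abelian}
There are a smooth projective curve $B$ and a projective Abelian scheme $\pi:\sA\to B$, of relative dimension at least $2$, with a decomposition
\[
R^1\pi_*\CC=\UU\oplus\overline{\UU}\oplus\HH'
\]
compatible with the Hodge decomposition, such that $\UU$ is unitary, of type $(1,0)$, and has monodromy group $G$. If $(*)$ holds, then $\HH'$ has no nonzero local subsystem of type $(1,0)$.
\end{prop}

\begin{proof}
\emph{Step 1: a form of $\bG$ over a totally real field.}

Take $\KK$ as in Lemma \ref{model}, so large that the degree $d$ of $\KK_0:=\KK\cap\RR$ is at least $2$ and exceeds the number of simple ideals of $\fg$. Choose embeddings $\tau_0,\dots,\tau_{d-1}$ of $\KK$, one over each real place of $\KK_0$, where $\tau_0$ is the inclusion. Set $E_\nu:=E_\KK\otimes_{\tau_\nu}\CC$, so that $E_0=E$, and let $\bG_\nu\subset GL(E_\nu)$ be the corresponding extension of $\bG$. Forms and endomorphisms of $E_\KK$ extend to each $E_\nu$, and we keep their names.

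Since $G$ is admissible, we can choose nonzero dominant Hodge elements $\xi_1,\dots,\xi_{d-1}$, with repetitions allowed, such that no simple ideal of $\fg$ commutes with all of them. (If $\fg=0$ we take them all equal to zero.) Put $P_\nu:=P_{\xi_\nu}$ and $P_0:=0$.

For $\nu\geq1$ choose, by weak approximation, an element $a_\nu\in\KK_0$ which is negative under $\tau_\nu$ and positive under the other embeddings. Define
\[
T:=\prod_{\nu\geq1}a_\nu^{P_\nu},\qquad h'(v,w):=h(Tv,w).
\]
By Lemmas \ref{projectors} and \ref{model}, $h'$ is a nondegenerate $\Phi$-invariant Hermitian form on $E_\KK$, and $\bG$ is stable under $h'$-adjoints. Hence
\[
\sG:=(\mathrm{Res}_{\KK/\KK_0}\bG)\cap U(h')
\]
is a form of $\bG$ over $\KK_0$, and $\Phi\subset\sG(\KK_0)$. Each simple ideal of $\fg$ is defined over $\KK$ and stable under $h'$-adjoints. So these ideals correspond to the $\KK_0$-simple factors of $\sG^0$.

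\emph{Step 2: the real points.}

Let $\sG_\nu:=\bG_\nu\cap U(E_\nu,h')$ be the group of real points of $\sG$ at $\tau_\nu$. On $E_\nu$ we have $T=s_\nu^2\epsilon_\nu$, where
\[
s_\nu:=\prod_{\mu\ge1}\bigl(|\tau_\nu(a_\mu)|^{1/2}\bigr)^{P_\mu},\qquad\epsilon_\nu:=1-2P_\nu .
\]
Therefore the form
\begin{equation}\label{positive}
h'(\epsilon_\nu v,w)=h(s_\nu v,s_\nu w)
\end{equation}
is positive definite on $E_\nu$. For $\nu=0$ we get $\sG_0=s_0^{-1}Gs_0$.

In general $\epsilon_\nu$ normalizes $\sG_\nu$, and by \eqref{positive} it induces a Cartan involution. The eigenvalues of $\mathrm{ad}\,P_\nu$ lie in $\{0,1,-1\}$. So this involution is nontrivial on every simple ideal which does not commute with $\xi_\nu$. Consequently each simple factor of $\sG^0$ is noncompact at some real place.

\emph{Step 3: the Hodge structures.}

Let $H$ be $E_\KK$ viewed as a vector space over $\QQ$, so that $H_\RR=\bigoplus E_\nu$. Choose $\delta\in\KK$ with $\bar\delta=-\delta$ and $\mathrm{Im}\,\tau_\nu(\delta)>0$ for all $\nu$. Taking Hermitian forms to be linear in the first variable, put
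\[
\psi(v,w):=\mathrm{Tr}_{\KK/\QQ}\bigl(\delta h'(v,w)\bigr),\qquad J:=\bigoplus_\nu\sqrt{-1}\,\epsilon_\nu .
\]
Then $\psi$ is a symplectic form, and $J$ is a complex structure on $H_\RR$ preserving it. By \eqref{positive}, $\psi(v,Jv)>0$ for $v\neq0$. So $J$ is a point of the Siegel space of $(H,\psi)$. To each point $J'$ of that space we attach the Hodge structure of weight one whose $H^{1,0}$ is the $\sqrt{-1}$-eigenspace of $J'$.

The group $\sG_\infty:=\prod\sG_\nu$ preserves $\psi$. Let $D$ be the orbit of $J$ under its identity component $\sG_\infty^0$. By Step 2, $D$ is the symmetric space of $\sG_\infty^0$. For $Y\in\Lie\sG_\nu$ we have $[J,Y]=2\sqrt{-1}\,[\xi_\nu,Y]\in\Lie\bG_\nu$, and $[J,Y]$ is skew for $h'$. Thus $\mathrm{ad}\,J$ preserves $\Lie\sG_\infty$, and $D$ is a complex submanifold of the Siegel space. It is therefore a bounded symmetric domain, or a point if $\fg=0$. Since $\Phi$ fixes $J$, it acts on $D$.

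The decomposition $H_\CC=\bigoplus(E_\nu\oplus\overline E_\nu)$ is compatible with all the Hodge structures in $D$. Every $J'\in D$ acts on $E_0$ as the scalar $\sqrt{-1}$, so $E_0$ is always of type $(1,0)$.

\emph{Step 4: the family.}

Choose a $\Phi$-stable lattice $\Lambda\subset H$ on which $\psi$ is integral. Let $\Gamma_0$ be the group of the elements of $\sG(\KK_0)\cap\sG_\infty^0$ which preserve $\Lambda$ and act trivially on $\Lambda/3\Lambda$. It is a torsion free arithmetic group, normalized by $\Phi$. Set $\Gamma:=\Gamma_0\rtimes\Phi$.

Since $\sG_0$ is compact, $\sG(\KK_0)$ has no nontrivial unipotent element. By the compactness criterion of \cite{bhc}, $\Gamma_0\backslash D$ is compact, and hence it is a projective manifold. By Borel's density theorem \cite{borel66}, an arithmetic subgroup of a connected semisimple $\QQ$-group is Zariski dense if no $\QQ$-simple factor has a compact group of real points. By Step 2 this applies to $\mathrm{Res}_{\KK_0/\QQ}\sG^0$. So $\Gamma$ is Zariski dense in each $\bG_\nu$. In particular it is dense in the compact group $\sG_0$.

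The finite group $\Phi$ is a quotient of a surface group, so it acts freely on some connected smooth projective curve $C$. Then $\Gamma$ acts freely on $D\times C$, with quotient the projective manifold
\[
X:=\bigl((\Gamma_0\backslash D)\times C\bigr)/\Phi ,
\]
and $\pi_1(X)$ surjects onto $\Gamma$. The polarized Hodge structures on $\Lambda$ descend to a variation over $X$.

Let $B\subset X$ be a smooth curve cut out by very ample divisors. By the Lefschetz theorem $\pi_1(B)$ surjects onto $\Gamma$. The restriction of the variation to $B$ is $R^1\pi_*\ZZ$ for a projective Abelian scheme $\pi:\sA\to B$, of relative dimension $dr\geq2$. We let $\UU$ correspond to $E_0$, and $\HH'$ to $\bigoplus_{\nu\geq1}(E_\nu\oplus\overline E_\nu)$. The monodromy group of $\UU$ is $\sG_0$, which is conjugate to $G$.

\emph{Step 5: the other summands.}

Assume $(*)$. Extending $\tau_\nu$ to an automorphism of $\CC$, we see that $\Lie\bG_\nu$ acts faithfully on every nonzero $\bG_\nu$-submodule of $E_\nu$.

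Let $\nu\geq1$, and let $W\subset E_\nu$ be a nonzero $\Gamma$-submodule. By density it is a $\bG_\nu$-submodule. Suppose that $W$ is of pure type, $(1,0)$ or $(0,1)$, at some point of $D$. Then it is of pure type at $J$, so $P_\nu$ acts on $W$ as a scalar. Hence $[\xi_\nu,\Lie\bG_\nu]=[P_\nu,\Lie\bG_\nu]$ kills $W$. This contradicts faithfulness, because $\xi_\nu\ne0$.

So neither $E_\nu$ nor $\overline E_\nu$ contains a nonzero $\Gamma$-submodule of type $(1,0)$. The projections onto these summands preserve types, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
The implication (a)$\Rightarrow$(b) is Corollary \ref{necessary}.

Let $G$ be admissible, and let $\pi:\sA\to B$ be as in Proposition \ref{abelian}, of relative dimension $l$. Let $\mathcal L$ be the square of a very ample line bundle on $\sA$, chosen so that $\omega_{\sA}\otimes\mathcal L$ is ample. Let $S$ be the intersection of $l-1$ general members of $|\mathcal L|$. It is a smooth surface, and $K_S$ is ample by adjunction. By Lemma \ref{mult}(3), $f:=\pi|_S$ is a fibration and $m_f=m_\pi$. By Lemma \ref{bertini} of the appendix, $f$ is semistable.

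Put $U:=\UU\otimes\hol_B$. The local system $\overline\UU\cong\UU^\vee$ is of type $(0,1)$, so $U^\vee$ is a direct summand of $R^1\pi_*\hol_\sA$. Hence $m_\pi(\LL)$ is at least the multiplicity of $\LL$ in $\UU$, for every $\LL$. By Lemma \ref{mult}(1), $U$ is a direct summand of $Q$. This proves (a).

If $(*)$ holds, every local subsystem of $R^1\pi_*\CC$ of type $(1,0)$ lies in $\UU$. Lemma \ref{mult}(2) then gives the opposite inequality, so $Q\cong U$. Moreover $\UU$ has no trivial summand, by $(*)$. So $m_f(\CC)=0$, and $f$ is the Albanese map.
\end{proof}

\section{The connected groups and some final observations}

We recall the classification of Satake \cite{satake}, in the form given in \cite[1.3.7--1.3.9]{del79}. Let $W$ be a nontrivial irreducible representation of a complex simple Lie algebra. Then some element acts on $W$ semisimply with exactly two eigenvalues if and only if $W$ belongs to the list in Corollary \ref{list}(1). After rescaling, such an element is the sum of a scalar and an idempotent.

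\begin{proof}[Proof of Corollary \ref{list}]
For connected groups condition (H2) is empty.

(1) An admissible connected group is semisimple, so we may assume that $G$ is semisimple. Write $\CC^r=\bigotimes W_i$, with $W_i$ a nontrivial irreducible representation of the simple ideal $\fg_i$. A semisimple element with rational eigenvalues which has nonzero components in two ideals has at least three eigenvalues. So every Hodge element lies in a single $\fg_i$. Hence $G$ is admissible if and only if every $W_i$ is in the list, and Theorem \ref{groups} applies.

(2) If a simple group occurs, then one of its representations is in the list, so it is of classical type. Each representation in the list is nontrivial on the centre of the simply connected group. Hence our group has nontrivial centre.

Conversely, the classical simple groups with nontrivial centre are the following:
\begin{itemize}
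\item $SU(l)/\mu_p$, with $p\mid l$ and $p<l$, which acts faithfully on $\bigwedge^p\CC^l$;
\item $Sp(l)$, $SO(2l)$, $Spin(2l+1)$ and the half-spin groups, each of which acts faithfully on a representation in the list;
\item $Spin(2l)$, which acts faithfully on the sum of the two half-spin representations.
\end{itemize}
In the last case the element $(1,0,\dots,0)$ of the standard Cartan subalgebra has eigenvalues $\pm\frac12$ on both summands. So in all cases we obtain an admissible group satisfying $(*)$.
\end{proof}

\begin{rem}
Condition (H2) is a genuine restriction. For $l\geq2$, the nonzero Hodge elements for $SO(2l)\subset U(2l)$ form two conjugacy classes, those of $\frac12(1,\dots,1,\pm1)$. A reflection exchanges them. So the subgroup $SO(2l)\subset U(2l)$ is the monodromy group of $Q$ for some fibred surface, whereas $O(2l)\subset U(2l)$ is not even the monodromy group of a summand.
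\end{rem}

\begin{rem}
Some hypothesis such as $(*)$ is needed in order to realize $G$ by the whole of $Q$. By the Hodge decomposition,
\[
m_f(\LL)+m_f(\LL^\vee)=h^1(S,f^*\LL)-h^1(B,\LL).
\]
For $\LL$ with finite monodromy, the right hand side is invariant under Galois conjugation. Hence $Q$ is never a line bundle of order $5$, although $\mu_5\subset U(1)$ is admissible.
\end{rem}

\begin{rem}
The restrictions of Theorem \ref{groups} are special to surfaces. Let $f$ be as in Theorem \ref{onenode}. The threefold $S\times_BS$ has one ordinary double point, and for its resolution the direct image of the relative dualizing sheaf is $V\otimes V$. The monodromy group of $V_{n-1}$ is infinite and admissible, so its identity component is $SU(2)$. The flat summand $\mathrm{Sym}^2V_{n-1}$ of $V\otimes V$ thus has a monodromy group with identity component $SO(3)\subset U(3)$. Such a group is not admissible.
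\end{rem}

An \'etale base change of degree $s$ turns the fibrations of Theorem \ref{onenode} into counterexamples with exactly $s$ singular fibres, each having one node. So every positive number of singular fibres occurs. The only remaining case is that of Kodaira fibrations, for which we refer to the survey \cite{cat}.

\begin{question}
Is $V$ semiample when all the fibres of $f:S\to B$ are smooth?
\end{question}

Our constructions do not settle this. A nonconstant complete family of Galois coverings of the line always has a singular fibre, since the moduli space of pointed lines is affine. For the complete intersections used in Theorem \ref{groups} we have no bound on the number of singular fibres.

\section{Appendix}

We include the following standard variant of Bertini's theorem for completeness.

\begin{lemma}\label{bertini}
Let $\pi:X\to B$ be a smooth fibration of relative dimension $l\geq2$, and let $\mathcal L$ be the square of a very ample line bundle on $X$. Let $S$ be the zero locus of a general section $\sigma$ of $\mathcal L^{\oplus(l-1)}$. Then all the fibres of $S\to B$ are reduced curves with at most ordinary nodes.
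\end{lemma}

\begin{proof}
Fix $x\in X$. The sections of $\mathcal L^{\oplus(l-1)}$ surject onto the space of $2$-jets at $x$ along the fibre of $\pi$. The equation $\sigma(x)=0$ imposes $l-1$ conditions. Assume that it holds, and let $d\sigma:\CC^l\to\CC^{l-1}$ be the differential along the fibre.

If $d\sigma$ is surjective, the fibre of $S$ is a smooth curve at $x$. Corank at least $2$ imposes at least $6$ further conditions. Corank $1$ imposes $2$ further conditions. In that case the fibre of $S$ is defined near $x$ by one equation on a smooth surface, and the quadratic part of this equation is the Hessian $\mathrm{Sym}^2\ker(d\sigma)\to\mathrm{coker}(d\sigma)$. The point is a node unless the Hessian is degenerate, which is one more condition.

So the sections for which the assertion fails at $x$ have codimension at least $l+2$. Since $\dim X=l+1$, for a general section it fails at no point.
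\end{proof}

\end{document}
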